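\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\vir}[1]{[#1]^{\mathrm{vir}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\LogPic}{\operatorname{LogPic}}
\newcommand{\DDR}{\operatorname{DDR}}
\newcommand{\DDRL}{\operatorname{DDRL}}
\newcommand{\logDDR}{\operatorname{logDDR}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\logCH}{\operatorname{logCH}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\prim}{\theta_{\mathrm{prim}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\geq}{\geqslant}
\newcommand{\Mgnbar}{\overline{\mathcal M}_{g,n}}

\newtheorem{theo}{Theorem}[section]
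\newtheorem*{theom}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\title[The multiple cover formula for the correlated DDR cycle]{A short proof of the multiple cover formula for the correlated double double ramification cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blomme, Carocci and Urundolil Kumaran used the Weil pairing to refine the double double ramification cycle of the $r$-th powers of two line bundles, and proved a multiple cover formula for the refined classes. We give a short proof of their theorem, in both the ordinary and the logarithmic Chow groups. It needs no Pixton formula, no compactified Jacobian and no tropical combinatorics. It rests on two classical facts: torsion translations act trivially on the rational Chow groups of an abelian variety, and the vanishing cycles of a nodal curve are disjoint.
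\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When the tangency orders in a curve counting problem have a common divisor, the moduli space of maps often splits according to a torsion invariant, called the \emph{correlator}. Blomme and Carocci studied this splitting for $\mathbb P^1$-bundles and applied it to multiple cover formulas (MCF) for abelian surfaces \cite{BCa,BCb}. With Urundolil Kumaran, they then proved an MCF for a correlated version of the double double ramification cycle, and deduced from it an MCF for toric surfaces \cite{BCU}. This paper gives a simpler proof of the first of these two formulas, which is the main theorem of \cite{BCU}.

\subsection{Double ramification cycles}

Let $C\to S$ be a log curve of genus $g$ over a log smooth base. The double ramification (DR) cycle of a line bundle of degree $0$ is a virtual class for the locus where the bundle is fiberwise trivial. It can be constructed by resolving the Abel--Jacobi section \cite{Hol,MaW}, and it is computed by Pixton's formula \cite{BHPSS}.

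For two line bundles $\L_1,\L_2$, the locus where both are trivial carries the double double ramification cycle $\DDR(\L_1,\L_2)$. In general this is not the product of the two DR cycles \cite{HPS}. It is the push-forward of a class $\logDDR(\L_1,\L_2)$ in the logarithmic Chow ring, where the product formula does hold \cite{HS,MR}.

\subsection{Correlated DDR cycles}

\subsubsection{Correlators}
On the DDR locus of $(\L_1^r,\L_2^r)$, the bundles $\L_1$ and $\L_2$ are $r$-torsion, so they have a Weil pairing $\theta\in\mu_r$. The part of the locus with a given $\theta$ contributes a class $\DDR^\theta(\L_1^r,\L_2^r)$. We recall the definitions in Section~\ref{sec:DDR}.

\subsubsection{Results}
For $\theta\in\mu_r$, we write $k|r,\theta$ if $k$ divides $r$ and $\theta^{r/k}=1$.

\begin{theom}[\textbf{\ref{theo:MCF}}]
The class $\DDR^\theta(\L_1^r,\L_2^r)$ depends on $\theta$ only through its order, and
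\[
\DDR^\theta(\L_1^r,\L_2^r)=\sum_{k|r,\theta}k^{2g}\DDR^{\prim}(\L_1^{r/k},\L_2^{r/k}),
\]
where $\prim$ is any root of unity of order exactly $r/k$. The same holds for $\logDDR^\theta$.
\end{theom}

We prove the theorem after a Fourier transform in $\theta$, which turns it into the identity
\begin{equation}\label{eq:fourier}
\sum_{\theta\in\mu_r}\theta^m\DDR^\theta(\L_1^r,\L_2^r)=\Bigl(\frac rd\Bigr)^{2g}\DDR(\L_1^d,\L_2^d),
\qquad m\in\ZZ,\quad d=\gcd(m,r).
\end{equation}
For example, if $r=2$, the difference of the two correlated classes is $2^{2g}\DDR(\L_1,\L_2)$.

\subsection{Ideas of the proof}

The proof in \cite{BCU} works on moduli spaces of logarithmic roots \cite{HO}, built over root stacks of subdivisions that come from stability conditions. Tropical representatives of the roots are chosen and shown to be almost twistable in the sense of \cite{HS,HMPPS}. The universal Pixton formula \cite{BHPSS} is then applied and pushed forward stratum by stratum.

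We do not compute the classes. Let $G$ be the fiber square of the multidegree $0$ Jacobian. Where the curve is smooth, $(\L_1,\L_2)$ is a section $\ell$ of $G$. Both sides of \eqref{eq:fourier} are obtained by intersecting the zero section of $G$ with closures of torsion translates of $\ell$. After a finite base change, these translates form one orbit of a finite group $\Lambda$, which acts on a non-separated enlargement $N$ of $G$. The identity then follows once a specific element $c\in\CC[\Lambda]$ is known to annihilate $\CH_*(N)$. Since $\CC[\Lambda]$ is semisimple, this can be checked on each fiber, where it is a short character sum.

\subsection{Earlier work}

The theorem and the definition of the classes are due to \cite{BCU}. So is the idea of reducing to a count of pairs of vectors in a finite symplectic module: Lemma~\ref{lem:pairs} is our counterpart of the count in \cite[Section~2.2]{BCU}. Describing DR cycles by closures of sections goes back to \cite{Hol,HKP,BHPSS}.

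The passage from fibers to families in Lemma~\ref{lem:fibers} is a variant of \cite[Lemma~2.7]{BZ}, which Bishop and Zeng use to show that torsion translations act trivially on the Chow groups of an abelian scheme. In cohomology, a similar mechanism underlies the homotopy lemma of Laumon and Ng\^o and the endoscopic decomposition of the Hitchin fibration \cite{LN,Ngo}. The space $N$ is an elementary substitute for the N\'eron models of \cite{HMOP}, and Lemma~\ref{lem:torsion} is a form of Grothendieck's orthogonality theorem \cite[Expos\'e~IX]{SGA7}. What is new here is the combination of these ideas, which removes the need for a formula for the DR cycle.

All the lemmas are proved below. Besides standard facts on Jacobians and Chow groups, we quote only Beauville's eigenspace decomposition and the foundational results that define the classes.

\subsection{Plan of the paper}

Section~\ref{sec:algebra} contains two computations in group algebras, and Section~\ref{sec:chow} two lemmas on Chow groups. In Section~\ref{sec:DDR} we recall the correlated cycles and express them through closures; this is the only place where logarithmic geometry is needed. The theorem is proved in Section~\ref{sec:MCF}.

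\section{Algebraic preliminaries}\label{sec:algebra}

\subsection{Multiple cover formulas and characters}

We write $(\theta)$ for the element of the group algebra $\QQ[\mu_r]$ attached to $\theta\in\mu_r$. For $l|r$, put $T_l=\frac1l\sum_{\theta^l=1}(\theta)$. These elements are linearly independent, and $\Prim_r$ denotes the coefficient of $T_r$ in a linear combination of them.

Consider elements $D_r^\theta$ of a $\QQ$-vector space $M$, indexed by $r\geq1$ and $\theta\in\mu_r$. Set
\[
D_r=\sum_\theta D_r^\theta,\qquad
\mathbf D_r=\sum_\theta D_r^\theta\cdot(\theta),\qquad
\Pi_r=\sum_{k|r}\mu(k)k^{2g}D_{r/k},
\]
where $\mu(k)$ is the M\"obius function.

\begin{lem}\label{lem:fourier}
Assume that $\sum_\theta\theta^mD_r^\theta=(r/d)^{2g}D_d$ in $M\otimes\CC$ for all $r$ and $m$, where $d=\gcd(m,r)$. Then
\[
\mathbf D_r=\sum_{k|r}k^{2g}\,\Pi_{r/k}\,T_{r/k}.
\]
In particular $\Prim_r\mathbf D_r=\Pi_r=rD_r^{\prim}$ for every $\prim$ of order $r$, and $D_r^\theta=\sum_{k|r,\theta}k^{2g}D_{r/k}^{\prim}$.
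\end{lem}

\begin{proof}
By M\"obius inversion, $D_d=\sum_{l|d}(d/l)^{2g}\Pi_l$. The character $(\theta)\mapsto\theta^m$ sends $T_l$ to $1$ if $l|m$ and to $0$ otherwise. It therefore sends $\sum_{l|r}(r/l)^{2g}\Pi_lT_l$ to
\[
\sum_{l|d}(r/l)^{2g}\Pi_l=(r/d)^{2g}D_d,
\]
which is also the image of $\mathbf D_r$. The characters separate the elements of the group algebra, so the first formula holds. For the others, take the coefficient of $(\theta)$.
\end{proof}

\subsection{Pairs of vectors in cosets}

Let $V$ be a free $\ZZ/r$-module of rank $2g$ with a perfect alternating pairing $W\colon V\times V\to\mu_r$. Fix $m\in\ZZ$, put $d=\gcd(m,r)$, and let $V[d]$ be the $d$-torsion of $V$. Define
\begin{equation}\label{eq:c}
c=\sum_{x,y\in V}W(x,y)^m\cdot(x,y)-\Bigl(\frac rd\Bigr)^{2g}\sum_{x,y\in V[d]}(x,y)\ \in\ \CC[V\times V].
\end{equation}

\begin{lem}\label{lem:pairs}
Let $H\subset V$ be a free submodule with $H^\perp\subset H$. Then $c$ maps to zero in $\CC[V/H\times V/H]$.
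\end{lem}

\begin{proof}
Over $\ZZ/r$, a free submodule of a finite free module is a direct summand with free quotient. Let $2g-b$ be the rank of $H$. Then $H^\perp\cong\Hom(V/H,\mu_r)$ is free of rank $b$, and both $V/H^\perp$ and $H/H^\perp$ are free. We must show that, for all $x,y\in V$,
\[
\sum_{h,h'\in H}W(x+h,y+h')^m=\Bigl(\frac rd\Bigr)^{2g}\,\bigl|(x+H)\cap V[d]\bigr|\cdot\bigl|(y+H)\cap V[d]\bigr|.
\]

The sum over $h'$ vanishes unless $m(x+h)\in H^\perp$. As $V/H^\perp$ is free, this condition means that $x+h$ lies in $H^\perp+V[d]\subset H+V[d]$. So both sides vanish unless $x+H$ meets $V[d]$, and the same goes for $y+H$.

We may thus assume that $x,y\in V[d]$. Then $mx=my=0$, and the left side is
\[
\sum_{h,h'\in H}W(mh,h')=|H|\cdot|H^\perp|\cdot\bigl|(H/H^\perp)[d]\bigr|=r^{2g}d^{2g-2b}.
\]
The right side is $(r/d)^{2g}(d^{2g-b})^2$, which is the same number.
\end{proof}

\section{Background on Chow groups}\label{sec:chow}

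Stacks are of finite type over $\CC$ and have affine stabilizers, which is the usual setting for intersection theory \cite{Kre,BS}; see Remark~\ref{rem:bases} for other bases. They need not be separated. Chow groups are taken with complex coefficients. Nothing is lost, since the rational Chow groups inject into these.

\subsection{Torsion translations}

\begin{lem}\label{lem:translation}
Let $B$ be a semi-abelian variety over an algebraically closed extension of $\CC$. Translation by a torsion point of $B$ acts trivially on $\CH_*(B)$.
\end{lem}

\begin{proof}
The variety $B$ is a torsor under a split torus over an abelian variety $A$, so it is open in a vector bundle over $A$. The pull-back $\CH_*(A)\to\CH_*(B)$ is therefore surjective. It is compatible with translations, so we may assume $B=A$.

For $n\geq1$, the group $\CH_*(A)$ is a direct sum of eigenspaces of $[n]^*$, with eigenvalues that are powers of $n$ \cite{Bea,DM}. Hence $[n]^*$ is surjective. If $\tau$ is the translation by an $n$-torsion point, then $[n]\circ\tau=[n]$, so $\tau^*$ is the identity on the image of $[n]^*$.
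\end{proof}

\subsection{From fibers to families}

\begin{lem}\label{lem:fibers}
Let $N\to S$ be a representable morphism, and let a finite abelian group $\Lambda$ act on $N$ over $S$. If $c\in\CC[\Lambda]$ annihilates $\CH_*(N_s)$ for every geometric point $s$ of $S$, then it annihilates $\CH_*(N)$.
\end{lem}

\begin{proof}
We may assume that $S$ is reduced and, by Noetherian induction, that the lemma holds over every closed substack other than $S$. Let $z\in\CH_*(N)$. It is enough to find a nonempty open $S'\subset S$ over which $cz$ vanishes. Indeed, by the excision sequence, $cz$ then comes from a class supported over $S\setminus S'$, so $c^2z=0$ by induction. Since $\CC[\Lambda]$ is a product of fields, $c$ is a multiple of $c^2$, and $cz=0$.

Suppose first that $S$ is an algebraic space, and let $\eta$ be a generic point. The group $\CH_*(N_\eta)$ injects into $\CH_*(N_{\bar\eta})$, so $cz$ vanishes on $N_\eta$. It then vanishes over a neighborhood of $\eta$. This proves the lemma for algebraic spaces.

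In general, $S$ has a nonempty open $S'$ that is a quotient of an algebraic space by a linear algebraic group \cite[Proposition~3.5.9]{Kre}. In any given degree, pull-back identifies $\CH_*(N_{S'})$ with $\CH_*(N_B)$, where $B$ is an algebraic space that is open in a suitable vector bundle over $S'$ \cite{EG}. By the first case, $c$ annihilates $\CH_*(N_{S'})$.
\end{proof}

\section{(Logarithmic) correlated DDR cycles}\label{sec:DDR}

Log structures are fine and saturated, and so are fiber products of log stacks. Let $S$ be a log smooth stack, $C\to S$ a log curve of genus $g$, and $\L_1,\L_2$ two line bundles on $C$ of total degree $0$ on the fibers. Recall that a log smooth stack is normal, and that the open locus where its log structure is trivial is dense. We denote this locus of $S$ by $S^\circ$. The curve is smooth over $S^\circ$.

\subsection{Definitions}

We recall the classes of \cite[Sections~4.2, 4.3 and~4.5]{BCU}.

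\subsubsection{The DDR cycle}
Let $P=\Pic^{[0]}_{C/S}$ be the multidegree $0$ Jacobian. It is a smooth separated group scheme over $S$ with semi-abelian fibers \cite[Section~9.4]{BLR}, and we give it the log structure pulled back from $S$. It is a subgroup of the logarithmic Jacobian $J=\LogPic^0_{C/S}$, equal to $J$ over $S^\circ$ \cite{MoW}. We write the group laws additively and set
\[
G=P\times_SP\ \subset\ J^2=J\times_SJ,\qquad \ell=(\L_1,\L_2)\in J^2(S).
\]
Let $e\colon S\to G$ be the zero section, which is a regular closed embedding.

The conditions $r\ell\in G$ and $r\ell=0$ on log schemes over $S$ are represented by log stacks $U_r$ and $\DDRL(\L_1^r,\L_2^r)$. Concretely, $U_r$ parametrizes twists of $\L_1^r$ and $\L_2^r$ by piecewise linear functions that have multidegree $0$. The twisted bundles give a map $\sigma\colon U_r\to G$, and $\DDRL(\L_1^r,\L_2^r)=\sigma^{-1}(e)$. The following two facts underlie the definition of the cycle \cite[Section~4]{MaW}.
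\begin{enumerate}[label=(\alph*)]
\item\label{it:etale} The map $U_r\to S$ is log \'etale, and it is an isomorphism over $S^\circ$.
\item\label{it:proper} The DDR locus of any pair of line bundles is proper over the base.
\end{enumerate}
The virtual class given by the Abel--Jacobi section is the refined Gysin pull-back
\[
\vir{\DDRL(\L_1^r,\L_2^r)}=e^![U_r],
\]
and $\DDR(\L_1^r,\L_2^r)\in\CH_*(S)$ is its push-forward.

\subsubsection{Correlated refinement}
The logarithmic Weil pairing of \cite{BCa} is a morphism
\[
W_r\colon J[r]\times_SJ[r]\to\mu_r
\]
that restricts to the classical Weil pairing over $S^\circ$. We use nothing else about it. On $\DDRL(\L_1^r,\L_2^r)$ the function $W_r(\ell)=W_r(\L_1,\L_2)$ is defined and locally constant. The class $\DDR^\theta(\L_1^r,\L_2^r)$ is the push-forward of the part of the virtual class on which $W_r(\ell)=\theta$.

\subsubsection{Logarithmic classes}\label{sec:log}
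Say that a smooth log modification $\widetilde S\to S$ is \emph{fine for $r$} if $U_r\times_S\widetilde S\to\widetilde S$ is an open immersion. Such modifications exist, and any smooth refinement of one is again fine for $r$ \cite{Hol,HS}. The class $\logDDR^\theta(\L_1^r,\L_2^r)\in\logCH(S)$ is represented, on any such $\widetilde S$, by the cycle $\DDR^\theta$ of the pulled back family.

Finally, we set $\mathbf{DDR}=\sum_\theta\DDR^\theta\cdot(\theta)$ and $\mathbf{logDDR}=\sum_\theta\logDDR^\theta\cdot(\theta)$.

\subsection{Correlated cycles as closures}

Over $S^\circ$, the pair $\ell$ is a section of $G$. Consider the closed substacks
\[
Y_r=\{p\in G|_{S^\circ} : rp=r\ell\},\qquad
Y_r^\theta=\{p\in Y_r : W_r(\ell-p)=\theta\}
\]
of $G|_{S^\circ}$. They are finite \'etale over $S^\circ$. A bar will denote closure in $G$.

\begin{prop}\label{prop:closure}
We have $\DDR^\theta(\L_1^r,\L_2^r)=e^![\overline{Y_r^\theta}]$, and hence $\DDR(\L_1^r,\L_2^r)=e^![\overline{Y_r}]$.
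\end{prop}

\begin{proof}
Let $Z$ be the base change of $\sigma$ along the multiplication map $[r]\colon G\to G$. As $[r]\circ e=e$, we have two cartesian squares
\[
\begin{tikzcd}
\DDRL(\L_1^r,\L_2^r)\ar[r]\ar[d] & Z\ar[r]\ar[d,"q"] & U_r\ar[d,"\sigma"]\\
S\ar[r,"e"] & G\ar[r,"{[r]}"] & G.
\end{tikzcd}
\]
The map $[r]$ is strict and \'etale, so $e^![Z]=e^![U_r]$ by functoriality of Gysin maps \cite[Section~6.5]{Ful}. Moreover $Z$ is log smooth by \ref{it:etale}. It is therefore reduced, and $Z|_{S^\circ}=Y_r$ is dense in it.

The stack $Z$ represents the condition $r(\ell-p)=0$, where $p$ is the tautological point of $G$. \'Etale locally on $S$, the point $p$ is given by two Poincar\'e bundles. So $Z$ is itself a DDR locus over the base $G$, and $q$ is proper by \ref{it:proper}.

The function $W_r(\ell-p)$ splits $Z$ into open and closed substacks $Z^\theta$. Since $Y_r^\theta$ is dense in $Z^\theta$, we have $q_*[Z^\theta]=[\overline{Y_r^\theta}]$. At $p=0$ this function is the correlator, so $e^![Z^\theta]$ is the $\theta$-part of the virtual class. The result follows because $e^!$ commutes with proper push-forward.
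\end{proof}

\section{Multiple cover formula for the correlated DDR cycle}\label{sec:MCF}

We now prove the following statement, which comprises Theorem~5.1 and Corollaries~5.2 and~5.3 of \cite{BCU}.

\begin{theo}\label{theo:MCF}
Let $C\to S$, $\L_1$ and $\L_2$ be as in Section~\ref{sec:DDR}, and let $r\geq1$. Then $\mathbf{logDDR}(\L_1^r,\L_2^r)$ is a linear combination of the $T_k$ with $k|r$, and
\[
\mathbf{logDDR}(\L_1^r,\L_2^r)=\sum_{k|r}k^{2g}\Prim_{r/k}\mathbf{logDDR}(\L_1^{r/k},\L_2^{r/k})\cdot T_{r/k}.
\]
Equivalently, $\logDDR^\theta(\L_1^r,\L_2^r)$ depends on $\theta$ only through its order, and
\[
\logDDR^\theta(\L_1^r,\L_2^r)=\sum_{k|r,\theta}k^{2g}\logDDR^{\prim}(\L_1^{r/k},\L_2^{r/k}).
\]
The same statements hold for $\mathbf{DDR}$ and $\DDR^\theta$ in $\CH_*(S)$.
\end{theo}

\subsection{Torsion points and vanishing cycles}

In the next lemma, $S$ is any normal irreducible stack, $C\to S$ is a family of nodal curves that is smooth over a dense open $S^\circ$, and $P=\Pic^{[0]}_{C/S}$.

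\begin{lem}\label{lem:torsion}
Suppose that $P[r]|_{S^\circ}$ is a constant group $V\times S^\circ$. Then $P[r]$ is an open subgroup of $V\times S$. Its fiber $H_s\subset V$ at any geometric point $s$ is a free $\ZZ/r$-module, and $H_s^\perp\subset H_s$ for the Weil pairing.
\end{lem}

\begin{proof}
The group $P[r]$ is \'etale and separated over $S$. It is therefore normal, and its connected components are the closures of the sections $x\in V$. Each of them is \'etale, separated and birational over $S$, so it maps to $S$ by an open immersion. This embeds $P[r]$ in $V\times S$, and the group laws agree by density. The module $H_s$ is free because it is the $r$-torsion of a semi-abelian variety.

Each subgroup that occurs as $H_s$ does so on a nonempty locally closed subset of $S$, so we may assume that $s$ is a complex point. Choose a small holomorphic disc in $S$, centered at $s$, whose other points $t$ lie in $S^\circ$. Topologically, $C_s$ is obtained from $C_t$ by contracting disjoint circles, the vanishing cycles. By Kummer theory $V=H^1(C_t,\mu_r)$, and $H_s$ is the image of $H^1(C_s,\mu_r)$. So $H_s$ consists of the classes that vanish on these circles.

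Poincar\'e duality identifies $V$ with $H_1(C_t,\ZZ/r)$ and, up to sign, the Weil pairing with the intersection form. Thus $H_s=K^\perp$, where $K$ is spanned by the vanishing cycles. These are disjoint, so $H_s^\perp=K\subset K^\perp=H_s$.
\end{proof}

\subsection{Proof of the multiple cover formula}

\begin{proof}[Proof of Theorem~\ref{theo:MCF}]
Fix $m\in\ZZ$ and put $d=\gcd(m,r)$. We first prove that
\begin{equation}\label{eq:closures}
\sum_{\theta\in\mu_r}\theta^m\,[\overline{Y_r^\theta}]=\Bigl(\frac rd\Bigr)^{2g}[\overline{Y_d}]\qquad\text{in }\CH_*(G).
\end{equation}
This statement does not involve the log structure.

\medskip
\textbf{Step 1: Making the torsion constant.}
We may assume that $S$ is irreducible. Choose a connected finite \'etale cover of $S^\circ$ on which $P[r]$ is constant, and let $S'$ be the normalization of $S$ in this cover. The map $G\times_SS'\to G$ is finite, and it pushes each cycle in \eqref{eq:closures} for $S'$ to $\deg(S'/S)$ times the corresponding cycle for $S$. We may therefore replace $S$ by $S'$, and Lemma~\ref{lem:torsion} applies.

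Put $\Lambda=V\times V$. Now $Y_r$ is the disjoint union of the sections $\ell+(x,y)$ with $(x,y)\in\Lambda$. Such a section lies in $Y_r^\theta$ for $\theta=W_r(-x,-y)=W_r(x,y)$, and it lies in $Y_d$ exactly when $x,y\in V[d]$. Let $c=\sum_\lambda c_\lambda\cdot\lambda\in\CC[\Lambda]$ be the element \eqref{eq:c} for the pairing $W_r$. Then \eqref{eq:closures} reads
\begin{equation}\label{eq:orbit}
\sum_{\lambda\in\Lambda}c_\lambda\,\bigl[\overline{(\ell+\lambda)(S^\circ)}\bigr]=0.
\end{equation}

\medskip
\textbf{Step 2: Extending the translations.}
By Lemma~\ref{lem:torsion}, each $\lambda\in\Lambda$ extends to a section of $G$ over the open set $S_\lambda=\{s:\lambda\in H_s\times H_s\}$. Take one copy $G\times\{\lambda\}$ of $G$ for each $\lambda$, and glue these copies by
\[
(p,\lambda)\sim(p+\lambda-\lambda',\lambda')\qquad\text{over }S_{\lambda-\lambda'}.
\]
This is an equivalence relation because $G[r]$ is a subgroup of $\Lambda\times S$. The result $N$ is representable and of finite type over $S$, and it contains $G=G\times\{0\}$ as an open substack.

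The group $\Lambda$ acts on $N$ over $S$ by adding to the second coordinate. Over $S^\circ$ we have $N=G$, and the action is by translation.

\medskip
\textbf{Step 3: Vanishing.}
Let $s$ be a geometric point of $S$. The fiber $N_s$ is a disjoint union of copies of the semi-abelian variety $G_s$, and $H_s\times H_s$ acts on each copy by torsion translations. By Lemma~\ref{lem:translation}, the action of $\Lambda$ on $\CH_*(N_s)$ factors through $V/H_s\times V/H_s$. By Lemmas~\ref{lem:torsion} and~\ref{lem:pairs}, the element $c$ annihilates $\CH_*(N_s)$. By Lemma~\ref{lem:fibers}, it annihilates $\CH_*(N)$.

Apply $c$ to the class of the closure of $\ell(S^\circ)$ in $N$, and restrict to the open substack $G$. This gives \eqref{eq:orbit}, and hence \eqref{eq:closures}.

\medskip
\textbf{Step 4: Conclusion.}
Return to the original base $S$. Applying $e^!$ to \eqref{eq:closures} and using Proposition~\ref{prop:closure}, we obtain \eqref{eq:fourier}.

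We have now proved \eqref{eq:fourier} over every log smooth base. In particular it holds over a smooth log modification of $S$ that is fine for both $r$ and $d$. By Section~\ref{sec:log}, it therefore holds for the logarithmic classes as well. Lemma~\ref{lem:fourier}, applied in the rational Chow group of $S$ and in its logarithmic Chow ring, gives all the assertions.
\end{proof}

Lemma~\ref{lem:fourier} also makes explicit the inversion of the MCF pointed out in \cite{BCU}.

\begin{coro}
For $\prim$ of order $r$, we have
\[
\logDDR^{\prim}(\L_1^r,\L_2^r)=\frac1r\sum_{k|r}\mu(k)\,k^{2g}\logDDR(\L_1^{r/k},\L_2^{r/k}),
\]
and likewise for $\DDR$. Every correlated class is thus a rational linear combination of uncorrelated ones.
\end{coro}

The uncorrelated classes are tautological by \cite{HS,MR}, so the correlated ones are too, as was shown in \cite{BCU}.

\begin{rem}\label{rem:bases}
The conventions of Section~\ref{sec:chow} allow $\Mgnbar$ and all other Deligne--Mumford stacks of finite type. They also place no restriction on the operational form of the theorem. Indeed, the data $(C,\L_1,\L_2)$ on any base are pulled back from the stack of prestable curves with two line bundles of degree $0$. When $g=1$ we add one marking, using the section of $C\to S$ that is assumed in \cite[Section~5.1]{BCU}. This universal stack is smooth and log smooth, and it has affine stabilizers, so the theorem holds on its quasi-compact open substacks. Refined Gysin maps commute with base change, so the operational classes on any other base, and the relations among them, are obtained by pull-back.
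\end{rem}

\end{document}
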